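\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\CC}{\operatorname{CC}}
\newcommand{\AND}{\operatorname{AND}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PolSat}{\textsc{PolSat}}
\newcommand{\PolEqv}{\textsc{PolEqv}}

\title[Equations over $S_4$ and modular circuits]{A short proof of the equivalence between equations over $S_4$ and modular circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among finite groups, $S_4$ is a basic test case for the complexity of solving equations. Aichinger and Gr\"unbacher showed that polynomial satisfiability and polynomial nonequivalence over $S_4$ are polytime-equivalent to each other, to nonequivalence of $\CC[2,3,2]$-circuits, and to two problems over $\F_4$ and $\Mat_2(\Z_2)$. We give a short, self-contained proof of their theorem. We let $S_4$ permute the elements of $\F_4$, describe each permutation by six signs, and follow single points through a word. The proof consists of four explicit substitutions and uses only arithmetic in $\F_4$ and $\Z_3$.
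\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group, and let $w$ be a word whose letters are variables and elements of $G$. The \emph{polynomial satisfiability problem} $\PolSat(G)$ is to decide whether $w$ takes the identity of $G$ as a value, and the \emph{polynomial equivalence problem} $\PolEqv(G)$ is to decide whether it takes no other value. Over $S_4$, for instance, $x_1x_1(1\;2)$ is a negative instance of both problems, since all its values are odd permutations.

Goldmann and Russell \cite{GR02} proved that $\PolSat(G)$ lies in $\mathrm{P}$ if $G$ is nilpotent and is $\mathrm{NP}$-complete if $G$ is not solvable. Polynomial time algorithms also exist for $S_3$ \cite{HS06} and $A_4$ \cite{HS12}. For $S_4$, the Exponential Time Hypothesis excludes such algorithms for both problems \cite{IKK20}. Under the same hypothesis, the two problems have different complexity over the dihedral group $D_{15}$ \cite{IKK22}. Aichinger and Gr\"unbacher \cite{AG25} showed that there is no such difference over $S_4$, and they identified a class of circuits that captures both problems.

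These are the $\CC[2,3,2]$-circuits of \cite{IKK22}. For an integer $t$, let $\Mod_m(t)$ be $1$ if $m \mid t$ and $0$ otherwise. A \emph{$\CC[2,3,2]$-circuit} has a layer of $\Mod_2$-gates, a layer of $\Mod_3$-gates, and a $\Mod_2$-gate as its output. Each gate is applied to the sum of its incoming wires. These come from the preceding layer (from the input bits, for the first layer) or carry the constant $1$, and parallel wires are allowed. The \emph{size} of a circuit is its number of gates.

We write $A \le_P B$ if there is a polynomial time many-one reduction from $A$ to $B$, and we call $A$ and $B$ \emph{polytime-equivalent} if $A \le_P B \le_P A$. The purpose of this note is to give a simpler proof of the following result.

\begin{thm}[{\cite[Theorem~1.1]{AG25}}]\label{thm:main}
Let $X=\{x_0,x_1,\dots\}$, and let $\alpha$ generate the multiplicative group of $\F_4$. Any two of the following five problems are polytime-equivalent.
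\begin{enumerate}
\item\label{p:eqv} $\textsc{coPolEqv}(S_4)$: Does a given word over $S_4\cup X$ take a value other than the identity?
\item\label{p:sat} $\PolSat(S_4)$: Does a given word over $S_4\cup X$ take the identity as a value?
\item\label{p:sum} For given polynomials $p_1,\dots,p_k\in\Z_3[y_1,\dots,y_n]$, each written as a sum of monomials, is $\sum_{i=1}^k\alpha^{p_i(y)}$ nonzero at some $y\in\{-1,1\}^n$?
\item\label{p:circ} Does a given $\CC[2,3,2]$-circuit have an input on which its output is not $1$?
\item\label{p:mat} Does a given sum $f=\mu_1+\dots+\mu_k$ of nonempty words over $\GL_2(\Z_2)\cup X$ take a nonzero value in $\Mat_2(\Z_2)$ when its variables range over $\GL_2(\Z_2)$?
\end{enumerate}
\end{thm}

We prove
\[
\eqref{p:eqv},\eqref{p:sat}\ \le_P\ \eqref{p:sum}\ \le_P\ \eqref{p:circ}\ \le_P\ \eqref{p:mat}\ \le_P\ \eqref{p:eqv},\eqref{p:sat}.
\]
From left to right, these are Theorems~\ref{thm:words}, \ref{thm:tocirc}, \ref{thm:fromcirc} and~\ref{thm:matrices}. None of the four proofs depends on an outside result.

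The proof in \cite{AG25} has seven reductions and passes through problem~\eqref{p:mat} on the way from words to sums. To get there, it bounds the support of a solution, enumerates the possible supports, writes matrices as sums of invertible ones, and uses the functional completeness of matrix rings. To reach \eqref{p:eqv} and \eqref{p:sat}, it quotes two existence theorems on unary polynomial functions of groups. Two observations allow us to omit all of these steps. First, once every permutation of $\F_4$ is described by signs, each letter of a word transforms a sum as in \eqref{p:sum} into another such sum with only two more summands. Hence \eqref{p:eqv} and \eqref{p:sat} reduce to \eqref{p:sum} directly. Second, after multiplying $f$ on both sides by new variables, one explicit word reduces \eqref{p:mat} to \eqref{p:eqv} and to \eqref{p:sat}. We treat only $S_4$, whereas \cite{AG25} also relates \eqref{p:eqv}, \eqref{p:sat} and \eqref{p:mat} for other affine groups.

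Several ingredients are borrowed. The description of $S_4$ by semilinear maps of $\F_4$ is classical. Replacing a group variable by several two-valued variables is the standard passage from equations to programs \cite{GR02,BMM00}, and sums of roots of unity in finite fields were used to study programs over groups in \cite{BST90}. From \cite{AG25} we keep the encoding of elements of $\Z_3$ as sums of two signs, the product of conjugates in Section~\ref{sec:matrices}, and, in Section~\ref{sec:circuits}, the translation of parities into monomials, the use of one additional input bit, and the conjugation of $\alpha$.

For completeness, we also derive the algorithmic consequence given in \cite{AG25}. For a monotone unbounded function $\gamma\colon\N\to\N$, let $\gamma^{-1}(s)$ be the largest $k$ with $\gamma(k)\le s$, or $0$ if there is none. As is implicit in \cite{AG25}, we assume that $\gamma^{-1}$ can be evaluated within the stated time bounds.

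\begin{thm}[{\cite[Theorem~1.2]{AG25}}]\label{thm:algo}
Suppose that, for all $k\in\N$, no $\CC[2,3,2]$-circuit of size less than $\gamma(k)$ computes $\AND_k$. Then for some $d>0$, instances of $\PolSat(S_4)$ of length $n$ can be decided deterministically in time $\exp(O(\log(n)\,\gamma^{-1}(n^d)))$, and probabilistically in time $\exp(O(\log(n)+\gamma^{-1}(n^d)))$.
\end{thm}

Its proof, at the end of Section~\ref{sec:circuits}, follows \cite{BMM00,IKK22,AG25}.

\section{Preliminaries on permutations and matrices}

We take $S_4$ to be the group of permutations of $\F_4$, composed from right to left, and $\Mat_2(\Z_2)$ to be the ring of $\Z_2$-linear maps of $\F_4$. Then $\GL_2(\Z_2)$ is a subgroup of $S_4$. Exponents of $\alpha$ are read in $\Z_3$, and the \emph{signs} $1,-1$ are regarded as elements of $\Z_3$. The two field automorphisms $\varphi_1(z):=z$ and $\varphi_{-1}(z):=z^2$ of $\F_4$ satisfy $\varphi_s(\alpha^t)=\alpha^{st}$.

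\begin{lem}\label{lem:form}
Every $g\in S_4$ has a unique representation
\[
g(z)=\alpha^t\varphi_s(z)+v\qquad(s\in\{-1,1\},\ t\in\Z_3,\ v\in\F_4).
\]
\end{lem}

\begin{proof}
Each such map is a permutation, and its values at $0$, $1$ and $\alpha$ successively determine $v$, $t$ and $s$. So there are $24$ of these maps.
\end{proof}

For such a $g$, put $\sgn(g):=s$ and $\bar g(z):=\alpha^t\varphi_s(z)$. Thus $\bar g$ is the linear part of the $\Z_2$-affine map $g$, and $g\mapsto\bar g$ is a homomorphism from $S_4$ to $\GL_2(\Z_2)$ that fixes $\GL_2(\Z_2)$ elementwise. For $v\in\F_4$, put $\tau_v(z):=z+v$ and $M_v(z):=vz$. The map $v\mapsto M_v$ is a ring embedding of $\F_4$ into $\Mat_2(\Z_2)$. For $g\in S_4$ and $A\in\GL_2(\Z_2)$, Lemma~\ref{lem:form} gives $g(z+v)=g(z)+\bar g(v)$ and $A(\alpha^tz)=\alpha^{t\sgn(A)}A(z)$. In other words,
\begin{align}
g\,\tau_v\,g^{-1}&=\tau_{\bar g(v)},\label{eq:conjtau}\\
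A\,M_{\alpha^t}\,A^{-1}&=M_{\alpha^{t\sgn(A)}}.\label{eq:conjM}
\end{align}

A \emph{term} is an expression $\pm y_{j_1}\cdots y_{j_r}$ with $r\ge0$ whose variables range over the signs. An \emph{$\alpha$-sum} is an expression $\sum_i\alpha^{p_i}$ in which every $p_i$ is a sum of terms. Cancelling squares of variables and collecting like terms takes polynomial time and does not change any value. Hence problem~\eqref{p:sum} is the question whether a given $\alpha$-sum takes a nonzero value.

\section{Reducing equations over $S_4$ to an arithmetical problem over $\F_4$}\label{sec:words}

\begin{thm}\label{thm:words}
Problems \eqref{p:eqv} and \eqref{p:sat} reduce to problem \eqref{p:sum} in polynomial time.
\end{thm}

\begin{proof}
For $y\in\{-1,1\}^6$, define $g_y\in S_4$ by
\[
g_y(z):=\alpha^{y_2+y_3}\,\varphi_{y_1}(z)+\alpha^{y_4+y_5}+\alpha^{y_6}.
\]
Every element of $\Z_3$ is a sum of two signs, and every $v\in\F_4$ differs from $\alpha^{y_6}$ for at least one sign $y_6$. By Lemma~\ref{lem:form}, every element of $S_4$ is therefore of the form $g_y$. Since $\varphi_{y_1}$ is additive, we have
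\begin{equation}\label{eq:step}
g_y\Big(\sum_i\alpha^{p_i}\Big)=\sum_i\alpha^{y_1p_i+y_2+y_3}+\alpha^{y_4+y_5}+\alpha^{y_6}.
\end{equation}

Let $w$ be a word of length $\ell$. Give each variable of $w$ its own six sign variables $y$, and replace all its occurrences by $g_y$. Write each constant of $w$ as $g_y$ with six fixed signs $y$. We obtain a permutation $W$ that depends on the sign variables and ranges over exactly the values of $w$.

For $t\in\Z_3$, start from $\alpha^t$ and apply \eqref{eq:step} once for each letter, from right to left. This produces an $\alpha$-sum $Q_t$ that equals $W(\alpha^t)$ for all signs. Each step adds two summands, and it multiplies every existing exponent by one sign and adds two terms to it. So $Q_t$ has $2\ell+1$ summands, and each exponent has at most $2\ell+1$ terms, all of degree at most $\ell$. Now let
\[
E:=\prod_{t\in\Z_3}\big(1+(Q_t+\alpha^t)^3\big).
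\]
In $\F_4$, the element $1+z^3$ is $1$ for $z=0$ and $0$ otherwise. A permutation of $\F_4$ that fixes $1$, $\alpha$ and $\alpha^2$ is the identity. Thus $E=1$ if $W=\id$, and $E=0$ otherwise. Multiplying out by $\alpha^p\alpha^q=\alpha^{p+q}$ and writing $1=\alpha^0$ turns $E$ into an $\alpha$-sum with $O(\ell^9)$ summands, each exponent being a sum of at most nine of the previous exponents. Hence $w\mapsto E$ reduces \eqref{p:sat} to \eqref{p:sum}, and $w\mapsto 1+E$ reduces \eqref{p:eqv} to \eqref{p:sum}.
\end{proof}

\section{Reducing the problem over matrices to equations over $S_4$}\label{sec:matrices}

\begin{thm}\label{thm:matrices}
Problem \eqref{p:mat} reduces to each of the problems \eqref{p:eqv} and \eqref{p:sat} in polynomial time.
\end{thm}

\begin{proof}
Let $f=\mu_1+\dots+\mu_k$ have the variables $x_1,\dots,x_n$. Since $\GL_2(\Z_2)\le S_4$, we can read $\nu_i:=x_0\,\mu_i\,x_{n+1}$ as a word over $S_4\cup X$. Reversing $\nu_i$ and repeating each letter $11$ times gives a word for $\nu_i^{-1}$, because $S_4$ has exponent $12$. The word
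\[
w:=\prod_{i=1}^k\nu_i\,\tau_1\,\nu_i^{-1}
\]
has length linear in that of $f$. By \eqref{eq:conjtau}, its value at $g_0,\dots,g_{n+1}\in S_4$ is the translation $\tau_v$ with
\[
v=\big(\bar g_0\,f(\bar g_1,\dots,\bar g_n)\,\bar g_{n+1}\big)(1).
\]

If $f$ vanishes on $\GL_2(\Z_2)^n$, then the only value of $w$ is $\id$. Otherwise, there are $g_1,\dots,g_n\in\GL_2(\Z_2)$ and nonzero $z,u\in\F_4$ such that $f(g_1,\dots,g_n)$ maps $z$ to $u$. Setting $g_{n+1}:=M_z$ and $g_0:=M_u^{-1}$ gives $v=1$, so $w$ takes the value $\tau_1$. Since $\tau_1\neq\id$ and $\tau_1\tau_1=\id$, the map $f\mapsto w$ reduces \eqref{p:mat} to \eqref{p:eqv}, and $f\mapsto w\tau_1$ reduces \eqref{p:mat} to \eqref{p:sat}.
\end{proof}

\section{Reductions to and from modular circuits}\label{sec:circuits}

We match bits $b_j\in\{0,1\}$ with signs $y_j=(-1)^{b_j}$. The two kinds of gates are then described by the identities
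\begin{align}
\Mod_2\Big(c+\sum_{j\in J}b_j\Big)&=-1-(-1)^c\prod_{j\in J}y_j&&\text{in }\Z_3,\label{eq:mod2}\\
\Mod_3(t)&=1+\alpha^t+\alpha^{-t}&&\text{in }\F_4.\label{eq:mod3}
\end{align}
For \eqref{eq:mod2}, note that the right side is $-2=1$ if $c+\sum_{j\in J}b_j$ is even, and $0$ if it is odd. For \eqref{eq:mod3}, use $1+1+1=1$ and $1+\alpha+\alpha^2=0$.

\begin{thm}\label{thm:tocirc}
Problem \eqref{p:sum} reduces to problem \eqref{p:circ} in polynomial time.
\end{thm}

\begin{proof}
Let $Q=\sum_{i=1}^k\alpha^{p_i}$, let $y_0$ be a new sign variable, and put
\[
C:=\Mod_2\Big(k+\sum_{i=1}^k\Mod_3(y_0+p_i)\Big).
\]
By \eqref{eq:mod2} with $c=0$, each term of $y_0+p_i$ is congruent modulo $3$ to $a+a\Mod_2(\sum_{j\in J}b_j)$ for some $J$ and some $a\in\{1,2\}$. So $C$ is a $\CC[2,3,2]$-circuit in the bits $b_j$, with one gate of the first layer for each term.

Put $z:=\alpha^{y_0}Q$. By \eqref{eq:mod3} and the additivity of squaring, the argument of the output gate, taken modulo $2$, is
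\[
\sum_{i=1}^k\big(\alpha^{y_0+p_i}+\alpha^{-y_0-p_i}\big)=z+z^2.
\]
Hence $C\neq1$ if and only if $z\notin\{0,1\}$. Where $Q=0$, we have $z=0$ for both choices of $y_0$. Where $Q\neq0$, the two choices give distinct nonzero values of $z$, and one of them lies outside $\{0,1\}$. Thus $C$ takes a value other than $1$ if and only if $Q$ takes a nonzero value.
\end{proof}

\begin{thm}\label{thm:fromcirc}
Problem \eqref{p:circ} reduces to problem \eqref{p:mat} in polynomial time.
\end{thm}

\begin{proof}
Let $C$ be a $\CC[2,3,2]$-circuit. Its output gate receives $c$ constant wires and $k$ wires from $\Mod_3$-gates, say. By \eqref{eq:mod2}, the argument of the gate on the $i$th of these $k$ wires is congruent modulo $3$ to a sum $p_i$ of terms, with at most two terms for each wire entering that gate. By \eqref{eq:mod3}, the argument of the output gate, taken modulo $2$, equals the $\alpha$-sum
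\[
Q:=\sum_{i=1}^c\alpha^0+\sum_{i=1}^k\big(\alpha^0+\alpha^{p_i}+\alpha^{-p_i}\big).
\]
Therefore $C\neq1$ if and only if $Q\neq0$.

To a term $m=\varepsilon y_{j_1}\cdots y_{j_r}$ with $\varepsilon\in\{-1,1\}$, we assign the word
\[
x_{j_1}\cdots x_{j_r}\;M_{\alpha^\varepsilon}\;x_{j_r}^5\cdots x_{j_1}^5.
\]
Let each $x_j$ take a value $A_j\in\GL_2(\Z_2)$, and put $y_j:=\sgn(A_j)$. Since $A_j^5=A_j^{-1}$, applying \eqref{eq:conjM} $r$ times shows that this word has the value $M_{\alpha^{m(y)}}$. Now replace each summand $\alpha^p$ of $Q$ by the concatenation of the words assigned to the terms of $p$, or by the identity matrix if $p$ has no terms. The resulting sum $f$ is computed in polynomial time, and its value is $M_{Q(y)}$. Both signs occur as values of $\sgn$ on $\GL_2(\Z_2)$, so $f$ takes a nonzero value if and only if $Q$ does.
\end{proof}

All the reductions listed after Theorem~\ref{thm:main} are now established, and so that theorem is proved. It remains to derive the two algorithms.

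\begin{proof}[Proof of Theorem~\ref{thm:algo}]
By Theorems~\ref{thm:words} and~\ref{thm:tocirc}, there is $d\in\N$ such that a word of length $n\ge2$ can be converted in polynomial time into a circuit $C$ with at most $n^d$ gates and $m\le n^d$ inputs, where the word is satisfiable if and only if $S:=\{b\in\{0,1\}^m\mid C(b)\neq1\}$ is nonempty. Put $r:=\gamma^{-1}(n^d)$.

We claim that a subcube of $\{0,1\}^m$ containing exactly one point of $S$ has dimension $k\le r$. Indeed, we can fix inputs of $C$, negate inputs, and negate the output without adding gates: the last two operations only add constant wires to $\Mod_2$-gates. If $k\ge1$, these operations turn $C$ into a circuit for $\AND_k$, and so $\gamma(k)\le n^d$.

Suppose that $S\neq\emptyset$, and choose $b\in S$ with the fewest ones. The subcube of all $b'\le b$ meets $S$ only in $b$, so $b$ has at most $r$ ones. It therefore suffices to evaluate $C$ on the at most $(m+1)^r$ vectors with at most $r$ ones. This gives the deterministic bound.

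For the probabilistic bound, suppose again that $S\neq\emptyset$, and start with the whole cube. As long as the current subcube contains two points of $S$, pick a coordinate in which they differ, and fix it to a value taken by at most half of the points of $S$ in this subcube. At least one point survives each step. After $j\le\log_2|S|$ steps exactly one point is left, so $m-j\le r$ and $|S|\ge2^{m-r}$. Hence $2^r$ independent uniformly random inputs all miss $S$ with probability at most $(1-2^{-r})^{2^r}\le1/e$. We evaluate $C$ on these inputs and accept if one of them lies in $S$.
\end{proof}

\end{document}
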